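\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Blowup with smooth bounded initial data]{Finite time blowup for a defocusing, energy-subcritical nonlinear Schr\"odinger equation with smooth bounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a defocusing, energy-subcritical nonlinear Schr\"odinger equation (NLS) on $\R^3$ can blow up in finite time from limit periodic data with all derivatives bounded. The equation is scalar and has constant coefficients. Its nonlinearity is real analytic and arbitrarily close to the cubic one in $C^1$. The same equation is globally well-posed for smooth bounded data in $L^p$ for every $p<\infty$.
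\end{abstract}
\maketitle

\section{Introduction}
We consider the nonlinear Schr\"odinger equation in three dimensions,
\begin{equation}\label{nls}
iu_t+\Delta u=g(|u|^2)u,\qquad u(0,x)=u_0(x),\qquad x\in\R^3,
\end{equation}
where $g:[0,\infty)\to\R$ is smooth. The model case $g(s)=s$ is the defocusing cubic equation, which is $\dot H^{1/2}$-critical. Say that $g$ is of \emph{cubic type} if $\frac12\le g'\le2$. For such $g$ the conserved mass and energy,
\begin{equation}\label{cons}
\int|u|^2dx,\qquad \int\Big(|\nabla u|^2+\int_0^{|u|^2}g(s)\,ds\Big)dx,
\end{equation}
control the subcritical $H^1$ norm, and smooth decaying data have global smooth solutions \cite{Kato,Caz}.

Dodson, Soffer and Spencer \cite{DSS1} asked whether defocusing NLS still has global solutions when the data are only smooth and bounded, so that \eqref{cons} is infinite. See \cite{Sp} for the question on $\R^d$. The difficulty is that a wave of frequency $\lambda$ travels at speed $2\lambda$. If the nonlinearity creates high frequencies, energy can reach one point from arbitrarily far away.

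For the cubic equation on the line, they proved global well-posedness for smooth data in $L^p$, $p<\infty$, by an energy argument, and left $p=\infty$ open \cite{DSS2}. Schippa \cite{Sch} lowered the regularity, and Oh \cite{Oh} had earlier treated a class of limit periodic data. The case $p=\infty$ was recently settled by Kotani, Wang, Xu and Zhang \cite{KWXZ} and by Klaus \cite{Kl}. Both proofs use complete integrability, so they do not say whether a defocusing sign and subcritical growth are enough. We show that in three dimensions they are not.

\begin{theorem}\label{main}
Let $g_0:[0,\infty)\to\R$ be smooth and let $\epsilon>0$. There are an entire function $h$, real on $\R$, with
\begin{equation}\label{hsmall}
|h(s)|+|h'(s)|\le\epsilon e^{-s},\qquad s\ge0,
\end{equation}
and a limit periodic $u_0\in C_b^\infty(\R^3)$, such that the solution to \eqref{nls} with $g=g_0+h$ exists on an interval $[0,T^*)$, $T^*<\epsilon$, and
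\[
\limsup_{t\nearrow T^*}\|u(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

\begin{definition}
Let $\|f\|_{C^N}=\max_{|\alpha|\le N}\|\partial^\alpha f\|_{L^\infty}$, and let $C_b^\infty$ be the space on which all these norms are finite. A solution on an interval $I$ always belongs to $C(I;C_b^\infty)$. Periodic means invariant under a lattice $L\Z^3$, and limit periodic means a limit in $C_b^\infty$ of periodic functions.
\end{definition}

When $g_0(s)=s$ and $\epsilon\le\frac12$, the nonlinearity in Theorem \ref{main} is of cubic type. For this class the analog of the theorem of \cite{DSS2} is true, so global well-posedness fails exactly at $p=\infty$.

\begin{theorem}\label{glob}
If $g$ is of cubic type and $u_0\in C_b^\infty\cap L^p(\R^3)$ for some $p<\infty$, then the solution to \eqref{nls} is global.
\end{theorem}

Theorem \ref{glob} follows from known methods and is included for contrast. Blowup for defocusing NLS is known in the energy-supercritical range, by Tao \cite{Tao1} for systems, and by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} and Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS} for scalar equations. Subcritical equations exhibit dispersive blowup \cite{BS,BPSS}. In those examples the high frequencies are already present in the data, which do not lie in $C_b^\infty$, and the linear flow blows up as well. The linear flow preserves $C_b^\infty$, so the singularity in Theorem \ref{main} is nonlinear. To our knowledge it is the first one from such data for a defocusing, energy-subcritical NLS on $\R^3$.

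The mechanism is as follows. Suppose that at some instant a periodic solution has $\rho=|u|^2$ constant in $x$ on a ball, increasing in $t$, and larger than ever before. We call this a plateau. Just above that height, add to $g$ an oscillation of frequency $\lambda^2$ and amplitude $\epsilon\lambda^{-2}$, on an interval of length $\Gamma/\lambda$. As $\rho$ crosses the interval, every copy of the ball radiates at frequency $\lambda$. About $\lambda^3$ copies are within reach of a given point, and a small smooth change of the data makes their waves arrive there in phase. The resulting amplitude is
\begin{equation}\label{count}
\lambda^3\cdot\epsilon\lambda^{-2}\cdot\Gamma\lambda^{-1}=\epsilon\Gamma,
\end{equation}
which is as large as we wish. To repeat the step we need a new plateau. We obtain it from a second, much weaker array of sources, whose waves flatten the new maximum to high order.

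Aligning the phases of an array of bumps appears, for the linear equation, in a remark in \cite{DSS1}. Building the nonlinearity together with the solution is an idea of \cite{Tao1,Tao2}. The successive periodic approximations are in the spirit of Anosov and Katok \cite{AK}.

\begin{remark}
Theorem \ref{main} holds on $\R^d$ for all $d\ge3$, by adding variables on which $u$ does not depend. In two dimensions \eqref{count} loses a factor of $\lambda$ and the argument fails.
\end{remark}

\begin{remark}
We do not decide the case $g(s)=s$ itself. The construction gives no bound on the growth of $h''$ and of the higher derivatives of $h$.
\end{remark}

\section{Local result}
Write $F(z)=g(|z|^2)z$, and let $F',F'',\dots$ be its real derivatives.

\begin{lemma}\label{loc}
Let $I$ be a compact interval and $t'\in I$.
\begin{enumerate}
\item Data in $C_b^\infty$ have a unique maximal solution, which is periodic if the data are.
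\item Let $N\ge16$, $v\in C^1(I;C_b^\infty)$ and $f\in C_b^\infty$. If
\[
\delta=\|f-v(t')\|_{C^N}+\sup_I\|iv_t+\Delta v-F(v)\|_{C^N}
\]
is small enough, then the solution with $u(t')=f$ exists on $I$ and $\sup_I\|u-v\|_{C^{N-4}}\lesssim\delta$. The constants depend only on $N$, $|I|$, $\sup_I\|v\|_{C^N}$, and $N+5$ derivatives of $g$ on a neighborhood of the closure of the range of $|v|^2$. If $f$ stays in a bounded subset of $C_b^\infty$, so does $u(t)$.
\item Let $u,v$ be solutions on $I$. If $u(t')-v(t')$ is Schwartz, then $u-v$ is smooth in time with Schwartz values. If $u(t')=v(t')$ outside a set $E$, then for all $\alpha$ and $K$,
\[
|\partial_{t,x}^\alpha(u-v)|\lesssim\langle\operatorname{dist}(x,E)\rangle^{-K},
\]
uniformly in $E$ and for $u,v$ with values in bounded subsets of $C_b^\infty$.
\item If $v$ is a solution on $I$ and $u(t')-v(t')$ is Schwartz, then $u$ continues within $I$ for as long as it stays bounded.
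\end{enumerate}
\end{lemma}

\begin{proof}
We use modulation space norms, see \cite{Gro,BGOR}. Let $G_{x,\xi}(y)=e^{iy\cdot\xi-|y-x|^2}$ and
\[
\|f\|_{E,K}=\sup_{x,\xi}\big(\langle\xi\rangle+\operatorname{dist}(x,E)\big)^K|\langle f,G_{x,\xi}\rangle| .
\]
Recall that $f=c\iint\langle f,G_{x,\xi}\rangle G_{x,\xi}\,dx\,d\xi$. For bounded $t$, the matrix element $\langle e^{it\Delta}G_{x,\xi},G_{x',\xi'}\rangle$ decays rapidly in $(x+2t\xi-x',\xi-\xi')$, and the weight changes by a bounded factor under $x\mapsto x+2t\xi$. Also
\[
|\langle bG_{x,\xi},G_{x',\xi'}\rangle|\lesssim\|b\|_{C^{K+4}}e^{-|x-x'|^2/4}\langle\xi-\xi'\rangle^{-K-4}.
\]
Therefore, uniformly in $E$,
\begin{equation}\label{mod}
\|e^{it\Delta}f\|_{E,K}\lesssim\|f\|_{E,K},\qquad \|bf\|_{E,K}+\|b\bar f\|_{E,K}\lesssim\|b\|_{C^{K+4}}\|f\|_{E,K}.
\end{equation}
Let $\|f\|_{X^N}=\sum_{|\alpha|\le N}\|\partial^\alpha f\|_{\R^3,0}$. Integration by parts and the inversion formula give $\|f\|_{C^{N-4}}\lesssim\|f\|_{X^N}\lesssim\|f\|_{C^N}$.

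In each term of $\partial^\alpha F(u)$, $|\alpha|\le N$, at most one factor carries more than $N/2$ derivatives. Estimate the other factors in $C^4$ and use \eqref{mod} with $K=0$. This shows that $F$ is locally Lipschitz in $X^N$ for $N\ge16$, and that $\|F(u)\|_{X^N}\le C(\|u\|_{X^{N-1}})\|u\|_{X^N}$ for $N\ge17$. Picard iteration in $X^{16}$ and Gronwall's inequality give (1) and (2).

In (3), $z=u-v$ solves $iz_t+\Delta z=b_1z+b_2\bar z$ with $b_1,b_2$ bounded in $C_b^\infty$. By \eqref{mod} this linear equation propagates every norm $\|\cdot\|_{E,K}$. The inversion formula turns these bounds into pointwise bounds, and the equation controls the time derivatives. For Schwartz data take $E=\{0\}$. Finally, (4) follows from Gronwall's inequality and the Moser estimate $\|F(v+z)-F(v)\|_{H^n}\le C(n,v,\|z\|_{L^\infty})\|z\|_{H^n}$.
\end{proof}

\section{A global result}
\begin{proof}[Proof of Theorem \ref{glob}]
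We combine a relative energy, as in \cite{DSS2,KK}, with Kato's estimate of the time derivative \cite{Kato}. After multiplying $u$ by $e^{ig(0)t}$ we may assume $g(0)=0$. Fix $T$. Since $u_0$ and its derivatives tend to zero at infinity, $u_0=v_0+z_0$ with $z_0\in C_c^\infty$ and $\|v_0\|_{C^{16}}$ as small as we like. By Lemma \ref{loc}, the solution $v$ with data $v_0$ exists on $[-T,T]$, and $z=u-v$ is Schwartz. It suffices to bound $z$ in $L^\infty$.

Let $(a,b)=\re(a\bar b)$, $P(\zeta)=\int_0^{|\zeta|^2}g$, and $Q=P(v+z)-P(v)-2(F(v),z)$. Use Taylor's formula for bounded $z$, and $P(\zeta)\ge\frac14|\zeta|^4$ for large $z$, to get $Q\ge c|z|^4-C|z|^2$. Now compute
\[
\aligned
\frac d{dt}\int(|\nabla z|^2+Q)&=2\int(F(u)-F(v)-F'(v)z,v_t),\\
\frac d{dt}\int|z|^2&=2\im\int\big(g(|u|^2)-g(|v|^2)\big)v\bar z .
\endaligned
\]
Both right hand sides are $O(\int|z|^2+|z|^3)$, so $z$ is bounded in $H^1$ by Gronwall's inequality.

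Next, $y=z_t$ solves $iy_t+\Delta y=F'(u)y+(F'(u)-F'(v))v_t$. Here $|F'(u)|\lesssim1+|z|^2$, and the last term is $O(|z|+|z|^2)$, which is bounded in $L^2$. On a time interval $J$,
\[
\||z|^2y\|_{L_t^{4/3}L_x^{3/2}}\le|J|^{1/2}\|z\|_{L_t^\infty L_x^6}^2\|y\|_{L_t^4L_x^3}.
\]
Strichartz estimates with the admissible pair $(4,3)$, applied on short intervals, bound $y$ in $L_t^\infty L_x^2$. Then $\Delta z=F(u)-F(v)-iy$ is bounded in $L^2$, and $H^2\subset L^\infty$.
\end{proof}

\section{Records and plateaus}
When a solution is periodic, the next two definitions are read on the torus.

\begin{definition}
A solution $u$ on $[0,t_0]$, $t_0>0$, has a \emph{record} at $(t_0,x_0)$ if $\partial_t|u|^2>0$ there, and the supremum of $|u|$ outside any neighborhood of $(t_0,x_0)$ is less than $|u(t_0,x_0)|$. The record has \emph{order} $2m$ if, for small $y$,
\[
u(t_0,x_0+y)=u(t_0,x_0)e^{-P(y)+i\varphi(y)},
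\]
where $P$ is a positive definite form of degree $2m$ plus $O(|y|^{2m+1})$, $\varphi$ is a quadratic polynomial plus $O(|y|^{2m})$, and both are real.
\end{definition}

\begin{definition}
A periodic solution $v$ on $[0,t_0]$, $t_0>0$, has a \emph{plateau} of height $s_0>0$ at time $t_0$ if there are concentric closed balls $B\subsetneq B''$ such that:
\begin{itemize}
\item[(P1)] $v(t_0)=\sqrt{s_0(1-\omega)}\,e^{i\varphi}$ on $B''$, where $\omega<1$ and $\varphi$ is a real quadratic polynomial with $\Delta\varphi<0$, whose Hessian is not a multiple of the identity;
\item[(P2)] $\omega=0$ on $B$, $\omega>0$ on $B''\setminus B$, and $|\nabla\omega|/\omega\to\infty$ as one approaches $B$;
\item[(P3)] $|v|^2<s_0$ for $0\le t\le t_0$, except on $\{t_0\}\times B$.
\end{itemize}
\end{definition}

For $u=\sqrt\rho\,e^{i\varphi}$, equation \eqref{nls} reads
\begin{equation}\label{mad}
\rho_t+2\operatorname{div}(\rho\nabla\varphi)=0,\qquad \varphi_t+|\nabla\varphi|^2+g(\rho)=\Delta\sqrt\rho/\sqrt\rho .
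\end{equation}
Suppose that at some time $\rho=s$ on a ball, and that $\varphi$ is quadratic there with Hessian $Q$. Then on that ball, at that time,
\begin{equation}\label{pq}
\rho_t=p(Q):=-2s\tr Q,\qquad \rho_{tt}=q(Q):=4s\big((\tr Q)^2+\tr Q^2\big).
\end{equation}
In particular $\rho_t>0$ on a plateau. Theorem \ref{main} will follow by iterating the next result.

\begin{theorem}\label{step}
Let $v$ have a plateau of height $s_0$ at time $t_0$, and let $N\ge16$, $\epsilon>0$. There are a real $h\in C_c^\infty((s_0,s_0+1))$ and a periodic solution $v'$ for the nonlinearity $g+h$ such that
\[
\|h\|_{C^1}\le2\epsilon,\qquad\|v'(0)-v(0)\|_{C^N}\le4\epsilon,
\]
and $v'$ has a plateau of height greater than $s_0+1$ at a time in $(t_0,t_0+\epsilon]$.
\end{theorem}

\begin{remark}\label{pers}
We use the following observation several times. Suppose a real function on $\{t\le t_0\}$ approaches its supremum only near a compact set $\Sigma\subset\{t=t_0\}$, on which its time derivative is positive. A small $C^1$ perturbation is still strictly increasing in $t$ near $\Sigma$, and is smaller by a fixed margin elsewhere. So it attains its supremum only at time $t_0$, and its maximum points can be found from that time alone.
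\end{remark}

\begin{lemma}\label{flat}
Let $v$ be a periodic solution on $[0,t_1]$, and let $u$ be a solution with $u-v$ Schwartz. Suppose $u$ has a record of order $2m$ at $(t_1,x_1)$, where $m\ge N\ge16$. For any $\epsilon>0$ there is a periodic solution $v'$ with a plateau of height $|u(t_1,x_1)|^2$ at time $t_1$, and
\[
\|v'(0)-v(0)\|_{C^N}\le\|u(0)-v(0)\|_{C^N}+\epsilon .
\]
\end{lemma}

\begin{proof}
Let $L'\to\infty$ through multiples of the period of $v$. The function $v+\sum_{j\in\Z^3}(u-v)(t,x-L'j)$ solves \eqref{nls} up to an error which tends to zero in $C_b^\infty$. Change it at time $t_1$, periodically and by $o(1)$ in $C_b^\infty$, so that it equals $u(t_1)$ on the unit ball around $x_1$. Solve backward. By Lemma \ref{loc} and Remark \ref{pers}, for large $L'$ we get a periodic solution with the same record.

Take a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,1]$, $\zeta(a)=e^{-1/(a-1)}$ just to the right of $1$, and $\zeta=1$ on $[2,\infty)$. Let $\varphi_2$ be the quadratic part of $\varphi$. At time $t_1$ replace $P$ and $\varphi$ by
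\[
\zeta(|y|/r)P\qquad\text{and}\qquad\varphi_2+\zeta(|y|/2r)(\varphi-\varphi_2).
\]
The change is $O(r)$ in $C^{2m-1}$, and $2m-1\ge N+4$. If necessary, add to the phase a small quadratic times a fixed cutoff, to make the Hessian nonscalar. Solve backward again, and let $B,B''$ have radii $r,2r$. Then (P1) holds, since \eqref{mad} gives $\Delta\varphi<0$ at a record. (P2) holds because $P$ increases radially near $0$ and $\zeta'/\zeta\to\infty$ at $1$. (P3) follows from Remark \ref{pers}.
\end{proof}

We also need a linear model for a record of high order. A \emph{free wave} is a solution to $iW_T+\Delta W=0$ in the variables $(T,X)$.

\begin{lemma}\label{model}
For $m\ge2$ there is a free wave $W$ with Schwartz data such that $\re W(0,0)=1$, $\partial_T\re W(0,0)>0$, $\re W<1$ at all other points with $T\le0$, and
\[
W(0,X)=W(0,0)+ib|X|^2-c|X|^{2m}
\]
near $X=0$, with $b\in\R$ and $c>0$.
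\end{lemma}

\begin{proof}
Start with the free wave $W^0=e^{-i\pi/8}a^{-3/2}e^{-|X|^2/a}$, where $a=1-i(1-4T)$. For $T\le0$ we have $1/a=e^{i\theta}\cos\theta$ with $\theta\in[\frac\pi4,\frac\pi2)$, and $\theta=\frac\pi4$ exactly when $T=0$. With $r=|X|^2\cos\theta$,
\[
\re W^0=(\cos\theta)^{3/2}f(r),\qquad f(r)=e^{-r\cos\theta}\cos\big(\tfrac32\theta-\tfrac\pi8-r\sin\theta\big).
\]
Now $f'(r)=-e^{-r\cos\theta}\cos(\frac52\theta-\frac\pi8-r\sin\theta)$. Hence $f'(0)\ge0$, with equality when $\theta=\frac\pi4$, and $|f|=e^{-r\cos\theta}\sin\theta$ at each critical point. So $f\le\sin\theta$ on $[0,\infty)$, with equality only for $\theta=\frac\pi4$, $r=0$. Since $(\cos\theta)^{3/2}\sin\theta$ decreases on $[\frac\pi4,\frac\pi2)$, the origin is the only maximum of $\re W^0$ on $\{T\le0\}$.

At the origin, $\Delta W^0=-6W^0/a$ is a negative multiple of $i$. Thus $\partial_T\re W^0(0,0)>0$, and $W^0(0,X)=W^0(0,0)+ib|X|^2+R(X)$, where $R=O(|X|^4)$ and $\re R<0$ for $X\ne0$. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and subtract $\chi(X/\delta)(R(X)+|X|^{2m})$ from the data. The real part of the data still has its only maximum at $0$. The Fourier transform of the change is $O(\delta^2)$ in $L^1(\langle\xi\rangle^2d\xi)$, so its evolution is small in $C^1$. Apply Remark \ref{pers} and normalize.
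\end{proof}

\section{A focusing result}\label{array}
Fix $g,v,N,\epsilon$ as in Theorem \ref{step}, and set $m=N$ and $S=s_0+3$. We may assume that $\epsilon\le1$, that $(\|v(0)\|_{L^\infty}+4\epsilon)^2<s_0$, and that $B$ is centered at $0$. Let $L$ be the period.

Continue $v$ slightly past $t_0$. Choose $c_0\in(0,1)$, $\tau_1\in(0,t_0)$, and a ball $B'$ strictly between $B$ and $B''$, so that $\partial_t|v|^2\ge2c_0$ on $B'$ for $|t-t_0|\le\tau_1$. Let $C_0-1$ bound $|\partial_t|v|^2|+|\nabla\partial_t|v|^2|$ for $0\le t\le t_0+\tau_1$. By (P2), after shrinking $B'$,
\begin{equation}\label{steep}
c_0|\nabla\omega|\ge(2C_0+4)\,\omega\qquad\text{on }B'.
\end{equation}
By (P3) and Lemma \ref{loc} there are $\tau_2\in(0,\tau_1)$ and $\epsilon_1>0$ with the following property. Any $V(t_0)\in C_b^\infty$ within $\epsilon_1$ of $v(t_0)$ in $C^{N+4}$ generates a solution $V$ on $[0,t_0+\tau_2]$, with $\|V(0)-v(0)\|_{C^N}\le\epsilon$, and $\rho=|V|^2$ satisfies
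\begin{equation}\label{near}
\rho_t\ge c_0\ \text{ on }\mathcal D,\qquad\rho<s_0\ \text{ off }\mathcal D,\qquad|\rho_t|+|\nabla\rho_t|\le C_0 .
\end{equation}
Here $\mathcal D=[t_0-\tau_1,t_0+\tau_2]\times(B'+L\Z^3)$.

Fix a small $\mu\in(0,\frac14)$, depending on these choices, and an annulus $\Omega=\{R^{-1}\le|\xi|\le R\}$. An array of sources is specified by:
\begin{itemize}
\item a height $s\in\{s_0+\mu,s_0+2\mu\}$;
\item a target $(t_1,x_1)$, with $0<\tau=t_1-t_0\le\min(\tau_2,\epsilon,\mu/4C_0)$;
\item a function $a\in C(\Omega)$ with $|a|\le1$;
\item positive numbers $\Gamma$, $\eta$ and $\lambda$.
\end{itemize}
Put
\[
k=\lambda^2,\qquad\sigma=\Gamma/\lambda,\qquad\A=\eta\sigma\lambda^3\tau^{3/2},\qquad D=k^{-1}\partial_t .
\]
The symbols $O,o,\lesssim$ refer to $\lambda\to\infty$. They may depend on the other parameters, but are uniform in $\eta$ and for $a$ in compact subsets of $C(\Omega)$. \emph{Constants written explicitly, such as $C,C_1,c_1,M$, do not depend on the target, $a$, $\Gamma$, $\eta$ or $\lambda$.}

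\subsection*{The sources}
Let
\[
\Phi(t,x)=\frac{|x-x_1|^2}{4(t_1-t)},\qquad\xi_j=\frac{x_1-Lj}{2\tau\lambda},\qquad J=\{j\in\Z^3:\xi_j\in\Omega\}.
\]
For large $\lambda$ we have $\#J\le C(\tau\lambda)^3$. On $Lj+B''$, at time $t_0$, with all spatial derivatives,
\begin{equation}\label{Phi}
\Phi=\Phi(t_0,Lj)+O(\lambda),\qquad\Phi_t=k|\xi_j|^2+O(\lambda),\qquad\Phi_{tt}=2\Phi_t/\tau .
\end{equation}
We will arrange that a function of $\rho$ reproduces this phase. Let $Q_0$ be the Hessian of $\varphi$, let $p=p(Q_0)$ and $q=q(Q_0)$ be given by \eqref{pq}, and set
\[
\psi(z)=z+\alpha z^2,\qquad\alpha=\frac{2p/\tau-q}{2p^2},\qquad\mathcal K=c_1\tau\Z\cap\Big[\frac1{2pR^2},\frac{2R^2}p\Big].
\]
For $j\in J$ let $\kappa_j\in\mathcal K$ be nearest to $|\xi_j|^2/p$, and put $p_j=|\xi_j|^2/\kappa_j$ and $q_j=2p_j/\tau-2\alpha p_j^2$. Then $|p_j-p|\le Cc_1\tau$ and $|q_j-q|\le Cc_1$. The map $Q\mapsto(p(Q),q(Q))$ is a submersion at $Q_0$, because $Q_0$ is not scalar. So we can fix $c_1$ small enough that $p/2\le p_j\le2p$, and that there are symmetric matrices $Q_j$ with
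\[
p(Q_j)=p_j,\qquad q(Q_j)=q_j,\qquad|Q_j-Q_0|\le\mu .
\]
Note that $\#\mathcal K\le C/\tau$. Let $\varphi_j(y)=\varphi(y)+\frac12y\cdot(Q_j-Q_0)y$.

Put $a_j=a(\xi_j)p_j/2p$. According to the residue modulo $4$ of the first coordinate of $j$, let $\vartheta_j$ be
\begin{equation}\label{four}
\arccos\re a_j,\quad-\arccos\re a_j,\quad\tfrac\pi2+\arccos\im a_j,\quad\text{or}\quad\tfrac\pi2-\arccos\im a_j .
\end{equation}
The mean of $e^{i\vartheta}$ over these four values is $a_j/2$. Let $\theta_j=\vartheta_j+2\pi\lfloor\Phi(t_0,Lj)/2\pi\rfloor$. For $y\in B''$ and $t-t_0=O(\lambda^{-1})$, define $\rho_j=s+O(\lambda^{-1})$ by
\begin{equation}\label{rhoj}
k\kappa_j\psi(\rho_j(t,y)-s)=\Phi(t,Lj+y)+\varphi_j(y)-\theta_j .
\end{equation}
By \eqref{Phi}, at time $t_0$ and with all spatial derivatives,
\begin{equation}\label{jets}
(\rho_j,\partial_t\rho_j,\partial_t^2\rho_j)=(s,p_j,q_j)+O(\lambda^{-1}).
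\end{equation}
Since $2s\Delta\varphi_j=-p_j$, the right hand side of
\[
2s\Delta\varphi_j^*=-\lambda\big(\partial_t\rho_j+2\operatorname{div}(\rho_j\nabla\varphi_j)\big)(t_0)
\]
is $O(1)$ with all derivatives. Let $0\le\beta\le1$ be a fixed cutoff supported inside $B''$ and equal to $1$ on $B'$. Solve the equation on $B'$ by taking the Newtonian potential of $\beta$ times the right hand side. Then $\varphi_j^*$ is $O(1)$ with all derivatives. For $j\in J$ and $y\in B''$ define
\[
V(t_0,Lj+y)=v(t_0,y)\exp\Big(\beta(y)\Big[\tfrac12\log\frac{\rho_j(t_0,y)}{s_0}+i\big(\varphi_j-\varphi+\lambda^{-1}\varphi_j^*\big)(y)\Big]\Big),
\]
and let $V(t_0)=v(t_0)$ elsewhere.

The change has $C^{N+4}$ norm at most $C\mu+O(\lambda^{-1})$, where $C$ depends only on $v,\beta,N$. We take $\mu$ so that $C\mu<\epsilon_1$. Then for large $\lambda$ the solution $V$ satisfies \eqref{near} and is $O(1)$ in $C_b^\infty$. For fixed $\lambda$ it depends continuously on $a$. By \eqref{jets} there is $\Gamma_0(\tau)$ such that, for $\Gamma\ge\Gamma_0(\tau)$,
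\begin{equation}\label{init}
\|\rho(t_0,Lj+\cdot)-s(1-\omega)\|_{C^1(B')}\le\sigma/2,\qquad j\in J .
\end{equation}
We always assume $\Gamma\ge\Gamma_0(\tau)$.

\begin{lemma}\label{lock}
On $Lj+B$, for $t-t_0=O(\sigma)$, we have $\rho_t=p_j+o(1)$ and
\[
e^{i\Phi}V=\sqrt s\,e^{i\theta_j}e^{ik\kappa_j\psi(\rho-s)}+o(1).
\]
\end{lemma}

\begin{proof}
At time $t_0$ we have $\rho=\rho_j$. By \eqref{mad} and the choice of $\varphi_j^*$, $\rho_t=\partial_t\rho_j+O(\lambda^{-2})$. The quantity $\rho_{tt}$ is a smooth function of the spatial derivatives of $V$ up to order four, so \eqref{pq} and \eqref{jets} give $\rho_{tt}=\partial_t^2\rho_j+O(\lambda^{-1})$. The third time derivatives are $O(1)$. By Taylor's formula, $\rho-\rho_j=O(\lambda^{-3})$ for $t-t_0=O(\sigma)$. Now use \eqref{rhoj} and $V=\sqrt s\,e^{i\varphi_j}+o(1)$.
\end{proof}

\subsection*{The radiated wave}
Fix $\chi\in C_c^\infty((1,2))$ with $\int\chi=1$, and define
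\begin{equation}\label{h}
h(z)=\eta\,\chi\Big(\frac{z-s}\sigma\Big)\sum_{\kappa\in\mathcal K}\cos\big(k\kappa\psi(z-s)\big).
\end{equation}
Then $h^{(l)}=O(\eta k^l)$, and for large $\lambda$,
\begin{equation}\label{hC1}
\|h\|_{C^1}\le C\tau^{-1}\eta k=C\tau^{-5/2}\A/\Gamma .
\end{equation}
For $0\le t\le t_1$ let
\[
f=h(\rho)V,\qquad w^1(t)=-i\int_0^te^{i(t-t')\Delta}f(t')\,dt' .
\]
By \eqref{near}, \eqref{init} and the bound on $\tau$, we have $\rho\le s+\mu/2$ and $|v|^2\le s_0+\mu/4$ on $[0,t_1]$. For the same reason $f$ is supported in $\{t>t_0\}\times\bigcup_{j\in J}(Lj+B')$.

\begin{lemma}\label{born}
There are constants $C_1$ and $c_*\ne0$ such that, for large $\lambda$,
\begin{equation}\label{L2}
\sup_{0\le t\le t_1}\|D^nw^1(t)\|_{L^2}\le C_1\tau^{-1/2}\A\lambda^{-3/2},\qquad0\le n\le2m+2,
\end{equation}
and $\A^{-1}w^1(t_1,x_1+X/\lambda)$ converges weakly in $L^2$ to $W_a(0,X)$, where
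\[
W_a(T,X)=c_*\int_\Omega a(\xi)e^{i(X\cdot\xi-T|\xi|^2)}d\xi .
\]
\end{lemma}

\begin{proof}
The function $D^nw^1$ is the Duhamel integral of
\[
D^nf=\sum_{\kappa\in\pm\mathcal K}b_\kappa e^{i\Psi_\kappa},\qquad\Psi_\kappa=k\kappa\psi(\rho-s).
\]
Each $b_\kappa$ is a finite sum of terms $\eta\chi^{(l)}((\rho-s)/\sigma)$ times a function which is $O(1)$ with all derivatives. The terms with $l\ge1$ carry a factor $(k\sigma)^{-1}$, so $|b_\kappa|\le C\eta$ for large $\lambda$. Since $\rho_t\ge c_0$, each $x$ lies in the support for a time at most $\sigma/c_0$. Let $K=6/c_0$, and let $\nu(t)$ be a cutoff at scale $\sigma$, equal to $1$ for $t-t_0\le K\sigma$ and to $0$ for $t-t_0\ge2K\sigma$.

First consider $\nu D^nf$, and expand the square of its $L^2_{t,x}$ norm on one cell. Integrating by parts in $t$, the terms with $\kappa\ne\kappa'$ are $O(\eta^2/k)=o(\eta^2\sigma)$. The diagonal terms sum to at most $C\eta^2\sigma/\tau$. Therefore
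\begin{equation}\label{early}
\|\nu D^nf\|_{L_t^1L_x^2}\le C\sigma^{1/2}\big(\#J\,\eta^2\sigma/\tau\big)^{1/2}\le C\tau^{-1/2}\A\lambda^{-3/2}.
\end{equation}

Next we show that the Duhamel integral of $(1-\nu)D^nf$ is $o(\eta\sigma\lambda^{3/2})$ in $L_t^\infty L_x^2$. On the support of $b_\kappa$ we have $s\le\rho\le s+2\sigma$, so \eqref{near} and \eqref{init} give
\begin{equation}\label{omega}
c_0(t-t_0)-3\sigma\le s\omega\le C_0(t-t_0)+\sigma .
\end{equation}
If also $t-t_0\ge K\sigma$, then $s\omega\ge c_0(t-t_0)/2$. By \eqref{steep},
\begin{equation}\label{grad}
\gamma:=|\nabla\rho|\ge s|\nabla\omega|-\sigma-C_0(t-t_0)\ge t-t_0 .
\end{equation}
Set $z=-(1-\nu)b_\kappa|\nabla\Psi_\kappa|^{-2}e^{i\Psi_\kappa}$. Its amplitude is $O(\eta k^{-2}\gamma^{-2})$, which is $o(\eta\sigma)$. A time derivative of the amplitude costs $O(\sigma^{-1})$, and each of the first two spatial derivatives costs $O(\gamma/\sigma+1/\gamma)$. We also have $|\nabla\Psi_\kappa|\sim k\gamma$, $|\partial_t\Psi_\kappa|+|\Delta\Psi_\kappa|\lesssim k$, and $\gamma/\sigma+1/\gamma\lesssim k\gamma$. By \eqref{grad},
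\[
\big|(i\partial_t+\Delta)z-(1-\nu)b_\kappa e^{i\Psi_\kappa}\big|\lesssim\frac\eta{k\sigma}+\frac\eta{k(t-t_0)^2}
\]
on the support of $(1-\nu)b_\kappa$. Recall that $(k\sigma)^{-1}\lesssim\sigma$. The support has space-time measure $O(\sigma\lambda^3)$, so the first term is $O(\eta\sigma^{3/2}\lambda^{3/2})$ in $L_t^1L_x^2$. The second term obeys the same bound on $t-t_0\ge\sigma^{1/2}$. For $K\sigma\le t-t_0\le\sigma^{1/2}$, \eqref{omega} confines the support in each cell to $\{0<\omega\lesssim\sigma^{1/2}\}$, whose volume is $o(1)$. There the second term contributes $o(\eta(k\sigma)^{-1}\lambda^{3/2})$. This proves the claim, and with \eqref{early} it proves \eqref{L2}.

It remains to evaluate the Duhamel integral of $\nu f$ at $(t_1,x_1+X/\lambda)$. By the formula for the kernel of $e^{it\Delta}$, locally uniformly in $X$ it equals
\[
-i(4\pi i\tau)^{-3/2}\sum_{j\in J}e^{iX\cdot\xi_j}\int\!\!\int_{Lj+B'}e^{i\Phi}\nu f\,dx\,dt+o(\A).
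\]
By \eqref{omega}, $B'\setminus B$ contributes $o(\eta\sigma)$ to each integral, and over $B$ we have $\nu=1$ on the support of $f$. On $B$ use Lemma \ref{lock} and change variables from $t$ to $\rho$. Since $k\sigma\to\infty$, only the nonoscillating term survives, and the integral is
\[
\frac{\sqrt s\,|B|e^{i\theta_j}}{p_j}\int h(z)e^{ik\kappa_j\psi(z-s)}dz+o(\eta\sigma)=\frac{\sqrt s\,|B|e^{i\theta_j}}{2p_j}\eta\sigma+o(\eta\sigma).
\]
The points $\xi_j$ have density $(2\tau\lambda/L)^3$. The sum over each residue class in \eqref{four} is a Riemann sum of a piecewise continuous function. Adding the four limits gives $\A(W_a(0,X)+o(1))$, with $c_*=-i(4\pi i)^{-3/2}\sqrt s\,|B|/(pL^3)$.
\end{proof}

The next lemma passes to the full equation when the radiated wave has size $\lambda^{-2}$. Let $M$ be a common Lipschitz constant, on $|z|\le\sqrt S+2$, for all the functions $(g+h_*)(|z|^2)z$ with $\|h_*\|_{C^1}\le2$.

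\begin{lemma}\label{weak}
Let $s=s_0+\mu$, let $M\tau\le\frac14$, and let $\A$ be a fixed multiple of $1/k$. Let $h_1\in C_c^\infty((s_0+2\mu,s_0+1))$ be real with $\|h_1\|_{C^1}\le1$. Let $U$ be a solution for $g+h_1$ on $[0,t_1]$, with $U-v$ Schwartz and
\[
\|U(0)-v(0)\|_{C^N}\le2\epsilon,\qquad|U|^2\le S,\qquad|U(t_1,x_1)|^2>s_0+1 .
\]
Here $h_1$ and $U$ do not depend on $\lambda$. Put $\tilde u=U+V-v$. For large $\lambda$, the solution $u$ for $g+h_1+h$ with $u(0)=\tilde u(0)$ exists on $[0,t_1]$, and $w=u-\tilde u$ is $O(1/k)$ uniformly. The functions
\[
w_\lambda(T,X)=\A^{-1}w(t_1+T/k,x_1+X/\lambda)
\]
are bounded in $C^{2m+1}$ on compact subsets of $\{T\le0\}$. Every limit $W'$, along a sequence on which $\lambda\to\infty$ and $a$ converges, satisfies
\begin{equation}\label{lim}
\|W'-W_a\|_{C^{2m}(\{T\le0\})}\le C_2\tau^{1/2},
\end{equation}
where $C_2$ does not depend on $h_1$ or $U$.
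\end{lemma}

\begin{proof}
Now $\eta\sim k^{-2}$ and $\A\lambda^{-3/2}\sim\lambda^{-7/2}$. Let $F_1$, $F_h$ and $\mathbf F=F_1+F_h$ be the nonlinearities given by $g+h_1$, $h$ and their sum. Both $v$ and $V$ are solutions for $g+h_1$, because they stay below the support of $h_1$. Hence
\begin{equation}\label{weq}
\aligned
&iw_t+\Delta w=f+[\mathbf F(\tilde u+w)-\mathbf F(\tilde u)]+e,\\
&e=[F_1(\tilde u)-F_1(U)-F_1(V)+F_1(v)]+[F_h(\tilde u)-F_h(V)].
\endaligned
\end{equation}
By Lemma \ref{loc}, $V-v=O(\lambda^{-\infty})$ with all derivatives on $|x-x_1|\le\tau\lambda/R$, and $U-v$ is Schwartz. The first bracket in $e$ is an average of $F_1''$ applied to these two differences, so it is $O(\lambda^{-\infty})$ in every Sobolev norm. The same is true of the second bracket for $|x-x_1|\ge\tau\lambda/R$. For the remaining $x$, $F_h(V)=0$, while $F_h(\tilde u)$ is supported in a fixed ball. Therefore $\|D^ne\|_{L^2}\lesssim\eta=o(\lambda^{-7/2})$. The terms containing $h$ vanish near $t=0$, so $\|D^nw(0)\|_{L^2}=O(\lambda^{-\infty})$.

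Make the bootstrap assumption that $|w|\le1$ and
\begin{equation}\label{boot}
\|D^nw\|_{L^2}\le2C_1\tau^{-1/2}\A\lambda^{-3/2},\qquad n\le2m+2 .
\end{equation}
We prove by induction on $n$ that
\begin{align}
|D^n[\mathbf F(\tilde u+w)-\mathbf F(\tilde u)]|&\le M|D^nw|+O(k^{-1})\sum_{i<n}|D^iw|,&&n\le2m+2,\label{chain}\\
\|D^nw\|_{L^\infty}&\lesssim k^{-1},&&n\le2m+1.\label{sup}
\end{align}
For \eqref{chain}, expand by the chain rule. We have $\mathbf F^{(l)}=O(k^{l-2})$ for $l\ge2$. The factors $D^i\tilde u$, $i\ge1$, are $O(1/k)$, and so are the factors $D^iw$, $i<n$, by induction. Thus every term of the difference other than $\mathbf F'(\tilde u+w)D^nw$ is $O(k^{-1}|D^iw|)$ for some $i<n$. For \eqref{sup}, combine \eqref{weq}, \eqref{boot}, \eqref{chain} and $\|D^nf\|_{L^2}\lesssim\eta\lambda^{3/2}$ to get $\|\Delta D^nw\|_{L^2}\lesssim\lambda^{-3/2}$. Then
\[
\|D^nw\|_{L^\infty}\lesssim\|D^nw\|_{L^2}^{1/4}\|\Delta D^nw\|_{L^2}^{3/4}\lesssim\lambda^{-2}.
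\]

On $[0,t_0]$ we have $f=0$, so Gronwall's inequality gives $\|D^nw\|_{L^2}=o(\lambda^{-7/2})$. On the remaining interval, which has length $\tau$, \eqref{chain} gives
\begin{equation}\label{diff}
\|D^n(w-w^1)\|_{L^2}\le\big(2MC_1\tau^{1/2}+o(1)\big)\A\lambda^{-3/2}.
\end{equation}
Since $M\tau\le\frac14$, this and \eqref{L2} improve \eqref{boot}, while \eqref{sup} improves $|w|\le1$. As $v$ is also a solution for $g+h_1+h$, Lemma \ref{loc}(4) shows that $u$ exists on $[0,t_1]$.

On a fixed neighborhood of the target, $f=0$ and $|u|^2,|\tilde u|^2$ lie above the support of $h$. There \eqref{weq} becomes
\[
(i\partial_T+\Delta)w_\lambda=k^{-1}\int_0^1F_1'(\tilde u+\theta\A w_\lambda)w_\lambda\,d\theta+O(\lambda^{-\infty}).
\]
By \eqref{sup}, $\partial_T^nw_\lambda$ is bounded for $n\le2m+1$. Interior elliptic estimates trade each time derivative for at least one spatial derivative, which gives the local $C^{2m+1}$ bound. A limit $W'$ is a free wave in $L_T^\infty L_X^2$. The rescaling of $w^1$ also solves the free equation near the target. So for $n\le2m+1$, the rescaling of $D^n(w-w^1)(t_1)$ tends to $(i\Delta)^n(W'-W_a)(0)$ in distributions. By \eqref{diff} this limit has $L^2$ norm at most $2MC_1\tau^{1/2}$. The Sobolev embedding theorem gives \eqref{lim}.
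\end{proof}

\section{A blowup result}
\begin{proof}[Proof of Theorem \ref{step}]
We keep the notation of Section \ref{array}.\medskip

\noindent\emph{Step 1: Choice of $\Omega$ and of the time of flight.}
Let $W$ be given by Lemma \ref{model}, and let $\mathcal B=\{T\le0,\ |T|+|X|^2\le1\}$. Let $\mathcal JZ$ be the vector of Taylor coefficients of $Z(0,\cdot)$ at $0$, of degree at most $2m-1$. By Taylor's formula and Remark \ref{pers}, there is $\delta_1>0$ such that every smooth $Z$ with
\begin{equation}\label{good}
\mathcal JZ=\mathcal JW,\qquad\|Z-W\|_{C^{2m}(\mathcal B)}\le\delta_1
\end{equation}
has the following properties: $\re Z<1$ on $\mathcal B\setminus\{0\}$, $\partial_T\re Z(0,0)>0$, and the Taylor term of degree $2m$ of $\re Z(0,\cdot)$ is negative definite. Since $W$ vanishes at infinity, we may also require $\re W\le1-2\delta_1$ on $\{T\le0\}\setminus\mathcal B$.

Monomials are linearly independent on any open set. So $\mathcal J$ has a linear right inverse $z\mapsto Y_z$, whose values are free waves with $\widehat Y_z(0)\in C_c^\infty(\{1<|\xi|<2\})$. Choose $r_0>0$ so that $\|Y_z\|_{C^{2m}}\le\delta_1/2$ for $|z|\le r_0$. Choose $0<\delta_2\le\delta_1/8$ so that $\|Z\|_{C^{2m}(\mathcal B)}\le4\delta_2$ implies $|\mathcal JZ|\le r_0$. By smoothly truncating $\widehat W$, find a free wave $W^\flat$ with $\|W^\flat-W\|_{C^{2m}}\le\delta_2$ and with spectrum in an annulus $\Omega$, $R\ge2$. All these choices depend only on $m$.

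For the height $s_0+\mu$ and $|z|\le r_0$, write $W^\flat+Y_z=H_0W_{a_z}$, with the constant $H_0$ so large that $|a_z|\le1$. For the height $s_0+2\mu$, let $c_2>0$ be the norm in $L^2(|X|\le1)$ of $W_a(0)$ when $a\equiv1$. Fix $\tau_0$, allowed as a value of $\tau$ in Section \ref{array}, such that
\begin{equation}\label{tau0}
M\tau_0\le\tfrac14,\qquad2MC_1\tau_0^{1/2}\le c_2/2,\qquad H_0C_2\tau_0^{1/2}\le\delta_2 .
\end{equation}

\noindent\emph{Step 2: Raising the amplitude.}
Use an array with $s=s_0+2\mu$, $a\equiv1$, and target $(t_0+\tau_0,0)$. Fix a constant $\A>20\sqrt S/c_2$. By \eqref{hC1} we can then fix $\Gamma$ so that $\|h\|_{C^1}\le\epsilon$. Let $u$ be the solution for $g+h$ with $u(0)=V(0)$. Then $u=V$ on $[0,t_0]$, and $u-v$ is Schwartz.

We claim that for large $\lambda$, $|u|^2$ exceeds $S$ by time $t_0+\tau_0$. If not, $u$ exists up to that time by Lemma \ref{loc}(4). The difference $w=u-V$ satisfies $\|w-w^1\|_{L_t^\infty L_x^2}\le M\tau_0\|w\|_{L_t^\infty L_x^2}$. By \eqref{L2} and \eqref{tau0},
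\[
\|w-w^1\|_{L_t^\infty L_x^2}\le2M\tau_0\|w^1\|_{L_t^\infty L_x^2}\le\tfrac12c_2\A\lambda^{-3/2}.
\]
By Lemma \ref{born}, $\A^{-1}w(t_0+\tau_0,X/\lambda)$ then has norm at least $c_2/2-o(1)$ in $L^2(|X|\le1)$. But this function is bounded pointwise by $2\sqrt S/\A<c_2/10$, a contradiction. Fix such a $\lambda$ and call the function \eqref{h} $h_1$.

The running maximum $\mathfrak m(t)=\sup_{t'\le t}\|u(t')\|_{L^\infty}^2$ is locally Lipschitz and nondecreasing. It is less than $s_0+1$ at $t_0$ and later exceeds $S$. So there is $t_1\in(t_0,t_0+\tau_0)$ with $s_0+1<\mathfrak m(t_1)<s_0+2$ and $\mathfrak m'(t_1)>0$. On $[0,t_1]$ the value $\mathfrak m(t_1)$ is attained only at time $t_1$, on a compact set, where $\partial_t|u|^2\ge\mathfrak m'(t_1)$. Let $x_1$ be a point of this set.

Multiply $u(t_1)$ by $1+\delta e^{-|x-x_1|^2}$, with $\delta>0$ small, and solve backward. The resulting solution $U$ satisfies the hypotheses of Lemma \ref{weak}. By Remark \ref{pers} it has a record at $(t_1,x_1)$, and the spatial Hessian of $|U|$ is negative definite there. Thus, with $U_1=U(t_1,x_1)$ and some $c_U>0$,
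\begin{equation}\label{nondeg}
|U(t,x)|\le|U_1|-c_U\min(t_1-t+|x-x_1|^2,1),\qquad0\le t\le t_1 .
\end{equation}

\noindent\emph{Step 3: Flattening the record.}
Use the variables $T=k(t-t_1)$ and $X=\lambda(x-x_1)$, with a new $\lambda$. The spatial gradient of $\log(U/U_1)$ at the record is $ib$ for some $b\in\R^3$. Hence
\[
k\big(\log(U/U_1)-ib\cdot(x-x_1)\big)\to\Pi(T,X)
\]
locally in $C^\infty$, where $\Pi$ is a polynomial and $\re\Pi\le0$ for $T\le0$. Fix $H$ so large that $\|\Pi\|_{C^{2m}(\mathcal B)}\le H\delta_2$.

For $|z|\le r_0$ apply Lemma \ref{weak} to the array with target $(t_1,x_1)$ and
\[
s=s_0+\mu,\qquad a=a_zU_1/|U_1|,\qquad\Gamma=\Gamma_0(\tau),\qquad\A=HH_0|U_1|/k .
\]
Call its function \eqref{h} $h_2$. It does not depend on $z$, and $\|h_2\|_{C^1}\to0$. Let $u$ now denote the solution given by that lemma, and set
\[
Z_{\lambda,z}=\frac kH\big(\log(u/U_1)-ib\cdot(x-x_1)\big).
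\]
Near the target, $u=U+w+O(\lambda^{-\infty})$. By Lemma \ref{weak} and \eqref{tau0}, any sequence of these functions with $\lambda\to\infty$ has a subsequence which converges locally in $C^{2m}$. The limit differs from $W+Y_z+\Pi/H$ by at most $2\delta_2$ in $C^{2m}(\{T\le0\})$. So for large $\lambda$, uniformly in $z$,
\begin{equation}\label{Z}
\|Z_{\lambda,z}-W-Y_z\|_{C^{2m}(\mathcal B)}\le4\delta_2 .
\end{equation}
Likewise, on any fixed compact subset of $\{T\le0\}$, for large $\lambda$,
\begin{equation}\label{Z2}
\re Z_{\lambda,z}\le\re W+\delta_1 .
\end{equation}

For fixed $\lambda$, the map $z\mapsto-\mathcal J(Z_{\lambda,z}-W-Y_z)$ is continuous by Lemma \ref{loc}(2). By \eqref{Z} it sends the ball $|z|\le r_0$ into itself. Brouwer's theorem gives a fixed point. Since $\mathcal JY_z=z$, at the fixed point $Z=Z_{\lambda,z}$ satisfies \eqref{good}. In particular $|u(t_1,x_1)|=|U_1|e^{H/k}$.

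We check that this value is a record.
\begin{itemize}
\item For $|x-x_1|\ge\tau\lambda/R$ we have $u=V+o(1)$, so $|u|^2<s_0+1<|U_1|^2$.
\item For the other $x$ we have $|u|\le|U|+O(1/k)$. By \eqref{nondeg}, $|u|\le|U_1|$ when $(T,X)$ lies outside a compact set which is independent of $\lambda$.
\item In that compact set but outside $\mathcal B$, \eqref{Z2} gives $\re Z\le1-\delta_1$.
\item On $\mathcal B$, \eqref{good} gives a strict maximum at the origin, with positive time derivative.
\end{itemize}
By \eqref{good} and the form of $W(0,X)$ in Lemma \ref{model}, the record has order $2m$.

Fix $\lambda$ large and let $h=h_1+h_2$. Then $\|h\|_{C^1}\le2\epsilon$ and $\|u(0)-v(0)\|_{C^N}\le3\epsilon$. Both $u$ and $v$ are solutions for $g+h$ on $[0,t_1]$, and their difference is Schwartz. Lemma \ref{flat} gives the solution $v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a smooth periodic function which has the form (P1), (P2) with $s_0=1$, and has modulus less than $1$ off $B$. Solve backward with the nonlinearity $g_0$ for a short time $t_0<\epsilon/2$. Since $\rho_t>0$ near $B$, this gives a solution $v_0$ with a plateau at time $t_0$.

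Suppose $v_n$ is a solution for $g_n$ with a plateau of height $s_n$ at time $t_n$. Pick a positive $t_n'\in(t_n-2^{-n},t_n)$ with $\|v_n(t_n')\|_{L^\infty}^2>s_n-1$. On $[0,t_n']$ the supremum of $|v_n|^2$ is less than $s_n$. By Lemma \ref{loc}(2) there is $d_n\in(0,1)$ such that, whenever
\begin{equation}\label{dn}
\|u_0-v_n(0)\|_{C^{16}}+\|g-g_n\|_{C^{21}([0,s_n])}\le d_n,
\end{equation}
the solution to \eqref{nls} exists on $[0,t_n']$ and $\|u(t_n')\|_{L^\infty}^2>s_n-1$. Apply Theorem \ref{step} with $N=n+16$ and with
\[
\epsilon_n=2^{-n-4}e^{-s_n-1}\min(\epsilon,d_0,\dots,d_n)
\]
in place of $\epsilon$. This gives a function $h_n$ and a solution $v_n'$, with a plateau of height $s_{n+1}>s_n+1$ at a time $t_{n+1}\in(t_n,t_n+\epsilon_n]$.

Following Whitney \cite{Wh}, let $\tilde h_n$ be the convolution of $h_n$ with a narrow Gaussian. It is entire. As the width tends to zero, $e^{|s|}\partial_s^l(\tilde h_n-h_n)\to0$ uniformly on $\R$ for every $l$. Also $\tilde h_n\to0$ uniformly on the complex disc $|s|\le s_n/2$, because $\re(s-s')^2$ has a positive lower bound there for $s'\ge s_n$. So we can arrange that $|\tilde h_n|\le2^{-n}$ on this disc, and
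\[
\|\tilde h_n\|_{C^{21}([0,s_n])}\le\epsilon_n,\qquad|\tilde h_n(s)|+|\tilde h_n'(s)|\le2^{-n-1}\epsilon e^{-s}\quad(s\ge0).
\]
Let $g_{n+1}=g_n+\tilde h_n$, and let $v_{n+1}$ be the solution for $g_{n+1}$ which equals $v_n'$ at time $t_{n+1}$. If the Gaussian is narrow enough, Lemma \ref{loc} and Remark \ref{pers} show that $v_{n+1}$ has the same plateau, and
\[
\|v_{n+1}(0)-v_n(0)\|_{C^{n+16}}\le5\epsilon_n .
\]
This completes the induction.

Since $s_n\to\infty$, the series $h=\sum\tilde h_n$ defines an entire function, and it satisfies \eqref{hsmall}. The periodic functions $v_n(0)$ converge in $C_b^\infty$ to some $u_0$, and $t_n$ increases to some $T^*<\epsilon$. With $g=g_0+h$, condition \eqref{dn} holds for every $n$, because $\sum_{j\ge n}6\epsilon_j\le d_n$. The solution therefore exists on $[0,T^*)$, and $\|u(t_n')\|_{L^\infty}\to\infty$ as $t_n'\to T^*$.
\end{proof}

\end{document}
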